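\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\usepackage{enumitem}
\setlist{nosep}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{claim}{Claim}[section]
\newenvironment{claimproof}{\par\noindent\textit{Proof of Claim.}\ }{\hfill$\diamond$\par\medskip}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\an}{\operatorname{an}}
\newcommand{\simv}{\operatorname{sim}}
\newcommand{\out}{\operatorname{out}}
\newcommand{\MPL}{\textnormal{\textsc{Maximum Partial List $H$-Coloring}}}

\title{Sim-width is at most the asteroidal number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the sim-width of a graph, and even its one-sided mim-width, is at most its asteroidal number. Hence AT-free graphs have sim-width at most $2$, which answers a question of Kang, Kwon, Str{\o}mme \& Telle [TCS 2017]. For every value of the asteroidal number, the bound is attained by a $P_5$-free graph. So $P_5$-free graphs have unbounded sim-width, which answers a question of Bergougnoux, Korhonen \& Razgon [WG 2023]. We also determine all graphs $F$ for which $F$-free graphs have bounded sim-width.

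Our decomposition solves \MPL\ in time $\OO(4^k n^{ak+2})$ on graphs of asteroidal number $a$, where $k=|V(H)|$. On AT-free graphs this gives a polynomial-time algorithm for \textsc{Odd Cycle Transversal}, and it improves the $\OO(n^{8k+2})$ bound of Kratsch \& M\"uller [ESA 2012] for \textsc{$k$-Coloring} to $\OO(n^{2k+2})$.
\end{abstract}

\section{Introduction}\label{sec:intro}

A graph $G$ has \emph{sim-width} at most $w$ if its vertex set can be split in two recursively, down to single vertices, so that every set $X$ that arises has the following property: no induced matching of $G$ has more than $w$ edges between $X$ and $V(G)\setminus X$. A set $Q\subseteq V(G)$ is \emph{asteroidal} if, for every $v\in Q$, all other vertices of $Q$ lie in one connected component of $G-N[v]$. The \emph{asteroidal number} $\an(G)$ is the largest size of an asteroidal set.

The graphs with $\an(G)\le 2$ are the \emph{asteroidal-triple-free}, or \emph{AT-free}, graphs. They include the interval, permutation and cocomparability graphs, and all complements of triangle-free graphs.

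Kang, Kwon, Str{\o}mme \& Telle~\cite{KKST} introduced sim-width and proved that chordal graphs and cocomparability graphs have sim-width at most $1$. They asked whether it stays bounded on the larger classes of weakly chordal graphs and AT-free graphs, and Munaro \& Yang~\cite{MY} repeated the question. For weakly chordal graphs the answer is negative~\cite{BBMP,BKR}. We show that for AT-free graphs it is positive. In fact we bound the \emph{one-sided mim-width} (o-mim-width) of Bergougnoux, Korhonen \& Razgon~\cite{BKR}, which is always at least the sim-width.

\begin{theorem}\label{thm:main}
Given an $n$-vertex graph $G$, a decomposition of $G$ of o-mim-width at most $\an(G)$ can be computed in time $\OO(n^3)$. In particular, the sim-width of $G$ is at most $\an(G)$, and every AT-free graph has sim-width at most $2$.
\end{theorem}

It was shown in~\cite[Section~5]{BKR} that $P_6$-free graphs have unbounded sim-width, and the case of $P_5$-free graphs was left open there. Our second theorem settles that case and shows that Theorem~\ref{thm:main} is sharp.

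\begin{theorem}\label{thm:lower}
The following hold.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item For every $a\ge 1$, there is a $P_5$-free graph whose sim-width and asteroidal number both equal~$a$.
\item For a graph $F$, the class of $F$-free graphs has bounded sim-width if and only if $F$ is an induced subgraph of $P_4$, of $P_3+P_1$, or of $tP_2$ for some $t$.
\end{enumerate}
\end{theorem}

The decomposition also gives a coloring algorithm. Let $H$ be a graph without loops, whose vertices we call colors. An instance of \MPL\ consists of a graph $G$, lists $L:V(G)\to 2^{V(H)}$ and weights $w:V(G)\times V(H)\to\mathbb{Q}$. A \emph{partial coloring} of $(G,L)$ assigns colors $\varphi(v)\in L(v)$ to some of the vertices $v$, so that adjacent colored vertices get colors adjacent in $H$. The task is to maximize the sum of $w(v,\varphi(v))$ over the colored vertices. The case $H=K_k$ contains \textsc{List $k$-Coloring} and \textsc{Maximum $k$-Colorable Subgraph}, and the case $H=K_2$ contains weighted \textsc{Odd Cycle Transversal}.

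\begin{theorem}\label{thm:algo}
\MPL\ is solvable in time $\OO(4^k n^{ak+2})$, where $a=\an(G)$ and $k=|V(H)|$. The list homomorphisms from $G$ to $H$ can be counted with the same number of operations. The algorithm does not need to know $a$.
\end{theorem}

Several related problems were already known to be polynomial-time solvable for bounded asteroidal number. This was shown for \textsc{Independent Set} by Broersma, Kloks, Kratsch \& M\"uller~\cite{BKKM}, for \textsc{Feedback Vertex Set} by Kratsch, M\"uller \& Todinca~\cite{KMT}, and for \textsc{$k$-Coloring} by Kratsch \& M\"uller~\cite{KM}. On AT-free graphs the last algorithm takes time $\OO(n^{8k+2})$, and for $k=3$ there is an $\OO(n^4)$ algorithm by Stacho~\cite{Stacho}. Theorem~\ref{thm:algo} improves the bound for every $k\ge4$, and it allows vertices to be deleted. We know of no earlier polynomial-time algorithm for \textsc{Odd Cycle Transversal} on AT-free graphs.

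For Theorem~\ref{thm:main}, we repeatedly split off a module whose non-neighbors induce a connected graph. The existence of such a module is classical; see for instance the moplexes of Berry \& Bordat~\cite{BB}. The new point, proved in Section~\ref{sec:split}, is that both sides of the split inherit a simple connectivity condition. This condition turns a matching across the cut into an asteroidal set of the same size, however deep the recursion is.

In Section~\ref{sec:lower} we prove Theorem~\ref{thm:lower}. We place induced matchings on the edges of a random hypergraph of large girth and make all remaining pairs of vertices adjacent. We also show there that the tree in Theorem~\ref{thm:main} cannot be replaced by a linear order. Section~\ref{sec:algo} proves Theorem~\ref{thm:algo} and shows that its exponent has the right order under the Exponential Time Hypothesis (ETH).

\section{Preliminaries}\label{sec:prelims}

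Graphs are finite, simple and nonempty, and $n=|V(G)|$. We write $N(v)$ and $N[v]$ for the open and closed neighborhoods of a vertex. For a set $A$, we put $N[A]=\bigcup_{v\in A}N[v]$ and $N(A)=N[A]\setminus A$. Two disjoint sets are \emph{complete} to each other if all edges between them are present, and \emph{anticomplete} if none is. A set is \emph{connected} if it induces a connected graph. The path on $t$ vertices is $P_t$, disjoint union is written $+$, and $tP_2$ is a matching with $t$ edges. A graph is \emph{$F$-free} if it has no induced subgraph isomorphic to $F$. Arithmetic operations are counted at unit cost.

Every asteroidal set is independent, and every single vertex is asteroidal. Hence $1\le\an(G)\le\alpha(G)$, where $\alpha(G)$ is the independence number.

Let $X\subseteq V(G)$. A \emph{semi-induced matching across $X$} is a set of edges $x_1y_1,\dots,x_my_m$ such that $x_i\in X$ and $y_i\notin X$ for all $i$, and $x_iy_j\notin E(G)$ for $i\ne j$. We use two measures of the cut.
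\begin{itemize}
\item $\out(X)$ is the largest size of such a matching in which $\{y_1,\dots,y_m\}$ is independent.
\item $\simv(X)$ is the largest size of such a matching in which both $\{x_1,\dots,x_m\}$ and $\{y_1,\dots,y_m\}$ are independent. These are the \emph{induced} matchings across $X$.
\end{itemize}

A \emph{decomposition} of $G$ is a rooted binary tree whose nodes are nonempty subsets of $V(G)$. The root is $V(G)$, the leaves are the singletons, and every other node is the disjoint union of its two children. Its \emph{sim-width} is the maximum of $\simv(X)$ over the nodes $X$. Its \emph{o-mim-width} is the maximum of $\min\{\out(X),\out(V(G)\setminus X)\}$. The corresponding widths of $G$ are the minima over all decompositions. Suppressing the root gives the branch decompositions used in~\cite{KKST,BKR}, with the same widths. Clearly the sim-width is at most the o-mim-width.

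A subset $X$ of a finite set $V$ is \emph{balanced} if $|V|/3\le |X|\le 2|V|/3$. The first proposition below is the standard tool for lower bounds on width. The second is needed only for the lower bound on running time.

\begin{proposition}[see \cite{KKST}]\label{prop:balanced}
Every decomposition of a graph with at least two vertices has a balanced node.
\end{proposition}
\begin{proof}
Start at the root and move to a largest child until the current node has at most $2n/3$ vertices. Its parent has more than $2n/3$ vertices, so the node itself has more than $n/3$.
\end{proof}

\begin{proposition}[\cite{CHKX}]\label{prop:eth}
Assuming ETH, there is no computable function $f$ such that the existence of a $q$-vertex clique in an $n$-vertex graph can be decided in time $f(q)\,n^{o(q)}$.
\end{proposition}

\section{Splitting off a module whose non-neighbors are connected}\label{sec:split}

In this section we prove Theorem~\ref{thm:main}. A \emph{split} of a set $X\subseteq V(G)$ is a partition $(A,S,Y)$ of $X$, with $A$ and $S$ allowed to be empty, such that:
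\begin{enumerate}[label=(S\arabic*)]
\item\label{s:nonempty} both $Y$ and $A\cup S$ are nonempty;
\item\label{s:module} $Y$ is complete to $S$ and anticomplete to $A$;
\item\label{s:conn} $A$ is empty or connected.
\end{enumerate}
We find a split by the familiar device of growing a maximal connected set that is not dominating.

\begin{lemma}\label{lem:split}
Every set $X\subseteq V(G)$ with $|X|\ge2$ has a split, and one can be found in time $\OO(n^2)$.
\end{lemma}
\begin{proof}
If $X$ is a clique, choose any $v\in X$ and take $(\emptyset,X\setminus\{v\},\{v\})$.

Otherwise, choose $v\in X$ with $X\not\subseteq N[v]$ and start with $A=\{v\}$. Throughout, let $S=N(A)\cap X$ and $Y=X\setminus N[A]$. While some $s\in S$ has a non-neighbor in $Y$, add $s$ to $A$. This keeps $A$ connected. It also keeps $Y$ nonempty, because the non-neighbor of $s$ stays in $Y$. When the process stops, $S$ is complete to $Y$, so $(A,S,Y)$ is a split.

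For the running time, store for each vertex its number of non-neighbors in $Y$. Each vertex leaves $Y$ at most once, and the counters are then updated in time $\OO(n)$. There are at most $n$ iterations, and the remaining work in each takes time $\OO(n)$.
\end{proof}

Let $\mathcal{T}$ be the following decomposition of $G$. Begin with the root $V(G)$. For each node $X$ with $|X|\ge2$, compute a split $(A,S,Y)$ and give $X$ the children $A\cup S$ and $Y$. The tree has $2n-1$ nodes and is computed in time $\OO(n^3)$.

Call a set $X\subseteq V(G)$ \emph{cohesive} if, for every vertex $y\notin X$ that has a neighbor in $X$, the set $X\setminus N(y)$ is empty or lies in one component of $G-N[y]$. The component is taken in the whole graph, so it may use vertices outside $X$.

\begin{lemma}\label{lem:cohesive}
Every node of $\mathcal{T}$ is cohesive.
\end{lemma}
\begin{proof}
The root is cohesive, as no vertex lies outside it. Let $X$ be a cohesive node with split $(A,S,Y)$, and let $Z$ be one of its children. Consider a vertex $y\notin Z$ with a neighbor in $Z$. There are three cases.

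Case 1: $y\notin X$. Then $y$ has a neighbor in $X$, and $Z\setminus N(y)\subseteq X\setminus N(y)$. The condition for $Z$ follows from the condition for $X$.

Case 2: $y\in X$ and $Z=Y$. Since $y$ has a neighbor in $Y$, property~\ref{s:module} gives $y\in S$ and $Z\setminus N(y)=\emptyset$.

Case 3: $y\in X$ and $Z=A\cup S$. Then $y\in Y$, so $Z\setminus N(y)=A$ by~\ref{s:module}. The set $A$ is disjoint from $N[y]$, and by~\ref{s:conn} it is empty or connected.
\end{proof}

\begin{lemma}\label{lem:out}
Every cohesive set $X$ satisfies $\out(X)\le\an(G)$.
\end{lemma}
\begin{proof}
Let $x_1y_1,\dots,x_my_m$ be a semi-induced matching across $X$ such that $Q=\{y_1,\dots,y_m\}$ is independent. We may assume $m\ge2$. We show that $Q$ is asteroidal.

Fix $i$. The vertex $y_i$ has the neighbor $x_i\in X$, and $x_j\in X\setminus N(y_i)$ for all $j\ne i$. As $X$ is cohesive, one component $C$ of $G-N[y_i]$ contains all these vertices $x_j$. For $j\neq i$, the vertex $y_j$ lies outside $N[y_i]$ and is adjacent to $x_j$. Hence $y_j\in C$.
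\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Compute $\mathcal{T}$. By Lemmas~\ref{lem:cohesive} and~\ref{lem:out}, each node $X$ has $\out(X)\le\an(G)$. So $\mathcal{T}$ has o-mim-width at most $\an(G)$.
\end{proof}

\section{Constructing graphs with a large induced matching across every balanced cut}\label{sec:lower}

In this section we prove Theorem~\ref{thm:lower}. The next lemma uses the deletion method of Erd\H{o}s \& Hajnal~\cite{EH}. The idea of placing copies of a fixed graph on the edges of such a hypergraph goes back to Ne\v{s}et\v{r}il \& R\"odl~\cite{NR}.

\begin{lemma}\label{lem:tuples}
For all integers $a\ge1$ and $g\ge3$, there are a finite set $V$ with $|V|\ge2$ and a family $\mathcal{E}$ of tuples $(x_1,\dots,x_a,y_1,\dots,y_a)$, each consisting of $2a$ distinct elements of $V$, with the following properties.
\begin{enumerate}[label=\textnormal{(E\arabic*)}]
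\item\label{e:cross} For every balanced $X\subseteq V$, some tuple has $x_1,\dots,x_a\in X$ and $y_1,\dots,y_a\notin X$.
\item\label{e:linear} Any two tuples share at most one element.
\item\label{e:cycle} Let $v_1,\dots,v_\ell$ be distinct, where $3\le\ell\le g$. If every two cyclically consecutive elements lie in a common tuple, then one tuple contains all of $v_1,\dots,v_\ell$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $r=2a$ and $C=8\cdot3^r$. Let $|V|=n$ be large, and draw $Cn$ tuples independently and uniformly from $V^r$.

Fix a balanced set $X$. Each tuple satisfies the condition in~\ref{e:cross} with probability at least $3^{-r}$. The number of tuples that do is therefore binomial with mean $\mu\ge 8n$. By the Chernoff bound, it is less than $4n$ with probability at most $e^{-\mu/8}\le e^{-n}$. There are at most $2^n$ sets $X$. So with probability $1-o(1)$, every balanced set has at least $4n$ such tuples.

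Let $B$ be the bipartite incidence graph between $V$ and the $Cn$ drawn tuples. A \emph{defect} is a tuple with a repeated entry, or a cycle of $B$ of length at most $2g$. The expected number of tuples with a repeated entry is at most $Cn\cdot r^2/n=Cr^2$. A tuple contains two prescribed distinct elements with probability at most $r^2/n^2$. Hence the expected number of cycles of length $2\ell$ is at most
\[
n^\ell\,(Cn)^\ell\,(r^2/n^2)^\ell=(Cr^2)^\ell .
\]
Thus the expected number of defects is bounded independently of $n$. By Markov's inequality, with probability $1-o(1)$ there are fewer than $n$ defects.

Fix an outcome for which both events hold, and delete one tuple from each defect. The remaining family $\mathcal{E}$ has no repeated entries and satisfies~\ref{e:cross}. Its incidence graph has no cycle of length at most $2g$, and the absence of $4$-cycles gives~\ref{e:linear}.

For~\ref{e:cycle}, let $e_i$ be the tuple containing $v_i$ and $v_{i+1}$, with indices modulo $\ell$. Suppose these tuples are not all equal. After a cyclic shift, $e_1\ne e_\ell$. The walk $e_1,v_2,e_2,\dots,v_\ell,e_\ell$ in the incidence graph avoids $v_1$ and contains a path from $e_1$ to $e_\ell$. This path and $v_1$ form a cycle of length at most $2\ell\le 2g$, a contradiction.
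\end{proof}

Call $x_i$ and $y_i$ \emph{partners} in the tuple $(x_1,\dots,x_a,y_1,\dots,y_a)$. We define two graphs on $V$.
\begin{itemize}
\item In $G^-_{a,g}$, two vertices are adjacent if they are partners in some tuple.
\item In $G^+_{a,g}$, two distinct vertices are adjacent if they are partners in some tuple, or if no tuple contains both.
\end{itemize}
By~\ref{e:linear}, each tuple induces exactly the matching $x_1y_1,\dots,x_ay_a$ in both graphs. A \emph{linear forest} is a disjoint union of paths.

\begin{lemma}\label{lem:graphs}
The graphs $G^-_{a,g}$ and $G^+_{a,g}$ have sim-width at least $a$. Moreover:
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item\label{g:girth} $G^-_{a,g}$ has no cycle of length at most $g$;
\item\label{g:alpha} $\alpha(G^+_{a,5})\le a$;
\item\label{g:free} $G^+_{a,5}$ is $F$-free for every five-vertex linear forest $F$ that contains $P_3$.
\end{enumerate}
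\end{lemma}
\begin{proof}
By~\ref{e:cross}, every balanced set $X$ has $\simv(X)\ge a$ in both graphs. Proposition~\ref{prop:balanced} now gives the bound on sim-width.

\ref{g:girth} By~\ref{e:cycle}, a cycle of length at most $g$ would lie in one tuple. But a tuple induces a matching.

\ref{g:alpha} Any two nonadjacent vertices of $G^+_{a,5}$ lie in a common tuple. Let $I$ be an independent set with distinct vertices $u,v\in I$, and let $e$ be the tuple containing both. For any other $z\in I$, property~\ref{e:cycle} gives a tuple containing $u,v,z$. This tuple is $e$ by~\ref{e:linear}. So $I$ lies in $e$, which induces $aP_2$, and $|I|\le a$.

\ref{g:free} Suppose five vertices induce $F$. Since $F$ is a linear forest, we can number them $p_1,\dots,p_5$ so that only consecutive ones can be adjacent. In the cyclic sequence $p_1,p_3,p_5,p_2,p_4$, every two consecutive vertices are nonadjacent and so lie in a common tuple. By~\ref{e:cycle}, all five lie in one tuple. This is impossible, since a matching contains no $P_3$.
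\end{proof}

We also need that line graphs have unbounded sim-width. This is known~\cite{BMPY}, and we include a short proof.

\begin{lemma}\label{lem:line}
For every $t\ge1$, the line graph of $K_{20t,20t}$ has sim-width at least $t$.
\end{lemma}
\begin{proof}
Let $X$ be a balanced set of edges of $K_{20t,20t}$. Take a maximal family of vertex-disjoint two-edge paths, each with exactly one edge in $X$. In the line graph, these paths form an induced matching across $X$. By Proposition~\ref{prop:balanced}, it suffices to show that there are at least $t$ of them.

Suppose not. Deleting their vertices leaves a complete bipartite graph with more than $17t$ vertices on each side. By maximality, any two of its edges that share an end are both in $X$ or both outside $X$. It is connected, so all its edges lie on the same side. But it has more than $289t^2>\frac23\cdot400t^2$ edges, contradicting that $X$ is balanced.
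\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
(i) By Lemma~\ref{lem:graphs}, the graph $G=G^+_{a,5}$ is $P_5$-free, has sim-width at least $a$, and satisfies $\an(G)\le\alpha(G)\le a$. By Theorem~\ref{thm:main}, its sim-width and asteroidal number both equal $a$.

(ii) We begin with the bounded cases. Every decomposition of a $tP_2$-free graph has sim-width less than $t$. For $P_4$ and $P_3+P_1$, by Theorem~\ref{thm:main} it suffices to show that a graph with an asteroidal set $\{x,y,z\}$ contains both as induced subgraphs. Take an induced $x$--$y$ path avoiding $N[z]$ and an induced $x$--$z$ path avoiding $N[y]$. Three consecutive vertices of the first path, together with $z$, induce $P_3+P_1$. If neither path contains $P_4$, then they are $x,u,y$ and $x,v,z$, where $uz,vy\notin E(G)$. Now $y,u,v,z$ is an induced $P_4$ if $uv\in E(G)$, and $y,u,x,v$ is one otherwise.

Conversely, suppose $F$ is not an induced subgraph of $P_4$, of $P_3+P_1$, or of any $tP_2$.

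Case 1: $F$ contains a cycle. With $g=|V(F)|$, the graphs $G^-_{a,g}$ are $F$-free and have unbounded sim-width by Lemma~\ref{lem:graphs}.

Case 2: $F$ is a forest with a vertex of degree at least $3$. Then $F$ contains an induced $K_{1,3}$, so all line graphs are $F$-free. Lemma~\ref{lem:line} applies.

Case 3: $F$ is a linear forest. It contains $P_3$, since it is not an induced subgraph of a matching. It is none of $P_3$, $P_4$ and $P_3+P_1$, so it has at least five vertices. Hence it has a five-vertex induced subgraph containing $P_3$. By Lemma~\ref{lem:graphs}, the graphs $G^+_{a,5}$ are $F$-free and have unbounded sim-width.
\end{proof}

The \emph{linear sim-width} of a graph is the minimum, over all orderings of its vertices, of the largest value of $\simv(X)$ on a prefix $X$. It is at most $1$ for cocomparability graphs~\cite{KKST}. This stronger property does not extend to AT-free graphs.

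\begin{proposition}\label{prop:linear}
AT-free graphs have unbounded linear sim-width.
\end{proposition}
\begin{proof}
Let $G_1=P_2$. For $d\ge2$, obtain $G_d$ from five disjoint copies $M_0,\dots,M_4$ of $G_{d-1}$ by making $M_i$ complete to $M_{i+1}$, with indices modulo $5$. We show by induction that $G_d$ is AT-free and has linear sim-width at least $d$. Both statements hold for $d=1$.

Suppose $\{x,y,z\}$ is asteroidal in $G_d$. As $\alpha(C_5)=2$, two of its vertices, say $x$ and $y$, lie in the same copy $M$. Every vertex outside $M$ with a neighbor in $M$ is complete to $M$. So a path from $x$ that avoids $N[y]$ stays in $M$, and hence $z\in M$. For the same reason, all three paths witnessing that $\{x,y,z\}$ is asteroidal stay in $M$. This contradicts the induction hypothesis.

Now fix an ordering of $V(G_d)$. By induction, for each $i$ there is a prefix $X_i$ with an induced matching of size $d-1\ge1$ across it, contained in $M_i$. Prefixes are linearly ordered by inclusion. In the cyclic sequence $X_0,X_2,X_4,X_1,X_3$, strict local maxima and minima cannot alternate all the way round, as the length is odd. So some $X_i$ lies weakly between its two neighbors: we have $X_j\subseteq X_i\subseteq X_{j'}$ with $\{j,j'\}=\{i+2,i+3\}$. The copy $M_j$ has a vertex in $X_j$, and hence in $X_i$. The copy $M_{j'}$ has a vertex outside $X_{j'}$, and hence outside $X_i$. These two vertices are adjacent and have no neighbors in $M_i$. Adding their edge to the matching in $M_i$ gives $\simv(X_i)\ge d$.
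\end{proof}

\section{Proof of Theorem~\ref{thm:algo} by recursion on lists}\label{sec:algo}

Fix an instance $(G,L,w)$, let $a=\an(G)$, and compute the decomposition $\mathcal{T}$ of Section~\ref{sec:split}. For a node $X$ and lists $\lambda:X\to2^{V(H)}$, the \emph{table} of $(X,\lambda)$ has an entry for each $B\subseteq V(H)$. This entry is the largest weight of a partial coloring of $(G[X],\lambda)$ whose set of used colors is exactly $B$, or $-\infty$ if there is none.

Algorithm~\ref{alg:solve} computes tables. At a split $(A,S,Y)$, it branches on the set of colors used on $Y$ and shortens the lists on $S$ accordingly. We first check its correctness. We then use the width of $\mathcal{T}$ to bound the number of distinct calls.

\begin{algorithm}[t]
\caption{$\textsc{Solve}(X,\lambda)$}\label{alg:solve}
\begin{algorithmic}[1]
\REQUIRE A node $X$ of $\mathcal{T}$ and lists $\lambda:X\to2^{V(H)}$
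\ENSURE The table of $(X,\lambda)$
\STATE If a table has been stored for $(X,\lambda)$, return it.
\STATE Set $T[B]=-\infty$ for every $B\subseteq V(H)$.
\IF{$X=\{v\}$}
  \STATE Set $T[\emptyset]=0$, and set $T[\{c\}]=w(v,c)$ for each $c\in\lambda(v)$.\label{line:leaf}
\ELSE
  \STATE Let $(A,S,Y)$ be the split of $X$, and let $T_Y=\textsc{Solve}(Y,\lambda|_Y)$.\label{line:Y}
  \FORALL{$B\subseteq V(H)$ with $T_Y[B]\neq-\infty$}
    \STATE For $v\in A$, set $\lambda_B(v)=\lambda(v)$.
    \STATE For $v\in S$, set $\lambda_B(v)=\{c\in\lambda(v): cb\in E(H)\text{ for all }b\in B\}$.
    \STATE Let $T_B=\textsc{Solve}(A\cup S,\lambda_B)$.\label{line:AS}
    \STATE For each $B'\subseteq V(H)$, set $T[B\cup B']=\max\{T[B\cup B'],\,T_Y[B]+T_B[B']\}$.\label{line:combine}
  \ENDFOR
\ENDIF
\STATE Store $T$ for $(X,\lambda)$ and return it.
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:correct}
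Algorithm~\ref{alg:solve} returns the table of $(X,\lambda)$.
\end{lemma}
\begin{proof}
We use induction on $|X|$. Line~\ref{line:leaf} handles $|X|=1$. Otherwise, let $\varphi$ be a partial coloring of $(G[Y],\lambda|_Y)$ that uses exactly the colors in $B$, and let $\varphi'$ be a partial coloring of $(G[A\cup S],\lambda|_{A\cup S})$. By~\ref{s:module}, their union is a partial coloring of $(G[X],\lambda)$ if and only if every color used by $\varphi'$ on $S$ is adjacent in $H$ to every color of $B$. This says exactly that $\varphi'$ respects $\lambda_B$.

So the partial colorings of $(G[X],\lambda)$ are in bijection with the triples $(B,\varphi,\varphi')$ in which $\varphi'$ respects $\lambda_B$. Under this bijection the weights add, and the set of used colors is the union of the two sets. Line~\ref{line:combine} takes the maximum over all these triples.
\end{proof}

\begin{lemma}\label{lem:states}
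During the execution of $\textnormal{\textsc{Solve}}(V(G),L)$, each node $X$ is called with at most $n^{ak}$ different list functions.
\end{lemma}
\begin{proof}
Let $\psi$ be a partial coloring of $(G,L)$ that colors no vertex of $X$. For $v\in X$, define
\[
L^\psi(v)=\{c\in L(v): c\,\psi(u)\in E(H)\text{ for every colored neighbor $u$ of $v$}\}.
\]

\begin{claim}\label{claim:real}
For every call $\textnormal{\textsc{Solve}}(X,\lambda)$, there is such a $\psi$ with $\lambda=L^\psi$ on $X$.
\end{claim}
\begin{claimproof}
For the first call, take the empty coloring. Suppose $\psi$ works for $(X,\lambda)$. Then it also works for the call at Line~\ref{line:Y}.

Consider the call at Line~\ref{line:AS}. Since $T_Y[B]\ne-\infty$, there is a partial coloring $\varphi$ of $(G[Y],\lambda|_Y)$ using exactly the colors of $B$. It respects $L^\psi$, so $\psi\cup\varphi$ is a partial coloring of $(G,L)$. This coloring leaves $A\cup S$ uncolored. By~\ref{s:module}, we have $L^{\psi\cup\varphi}=\lambda_B$ on $A\cup S$.
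\end{claimproof}

The next claim is the neighborhood-counting argument for o-mim-width from~\cite{BKR}.

\begin{claim}\label{claim:traces}
As $I$ ranges over the independent subsets of $V(G)\setminus X$, the set $N(I)\cap X$ takes at most $n^a$ values.
\end{claim}
\begin{claimproof}
Let $I'\subseteq I$ be inclusion-minimal with $N(I')\cap X=N(I)\cap X$. Each $y\in I'$ has a neighbor in $X$ that is adjacent to no other vertex of $I'$. These edges form a semi-induced matching across $X$ whose ends outside $X$ are independent. By Lemmas~\ref{lem:cohesive} and~\ref{lem:out}, $|I'|\le\out(X)\le a$. The set $V(G)\setminus X$ has at most $n-1$ elements, so it has at most $n^a$ subsets of size at most $a$.
\end{claimproof}

The function $L^\psi$ on $X$ is determined by the $k$ sets $N(\psi^{-1}(c))\cap X$, for $c\in V(H)$. Each $\psi^{-1}(c)$ is independent, because $H$ has no loops. The lemma now follows from Claims~\ref{claim:real} and~\ref{claim:traces}.
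\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:algo}]
Compute $\mathcal{T}$ and run $\textsc{Solve}(V(G),L)$. By Lemma~\ref{lem:correct}, the largest entry of the returned table is the optimum. An optimal partial coloring is recovered by recording the maximizing choices at Line~\ref{line:combine}.

By Lemma~\ref{lem:states}, at most $(2n-1)n^{ak}$ tables are computed. Store the tables of each node in a trie indexed by the list function. Computing one table, excluding recursion, involves building and looking up at most $2^k+1$ list functions, each in time $\OO(kn)$, and at most $4^k$ updates. This takes time $\OO(4^kn)$. The total time is $\OO(4^kn^{ak+2})$, which also covers the $\OO(n^3)$ time for $\mathcal{T}$.

To count list homomorphisms, let $T[B]$ be the number of colorings of all of $X$ that use exactly the colors of $B$. Replace $-\infty$, $\max$ and $+$ by $0$, sum and product. At a leaf, set $T[\{c\}]=1$ for $c\in\lambda(v)$, and leave all other entries $0$. The bijection in Lemma~\ref{lem:correct} gives correctness. A nonzero entry still implies that a coloring exists, so Lemma~\ref{lem:states} holds unchanged. The answer is the sum of the entries at the root.
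\end{proof}

It remains to show that the product $ak$ in the exponent is needed.

\begin{proposition}\label{prop:hard}
Let $s,t\ge1$. Deciding whether a graph $F$ has a clique of size $st$ reduces, in time polynomial in $st|V(F)|$, to an instance of \MPL\ with unit weights, $2st|V(F)|$ vertices, $\an(G)\le2s$ and $|V(H)|=2t$.
\end{proposition}
\begin{proof}
Let $J=\{1,\dots,s\}\times\{1,\dots,t\}$ and $V(G)=\{1,2\}\times J\times V(F)$. Call the first coordinate the \emph{side}. Distinct vertices $(\sigma,(p,c),u)$ and $(\sigma,(p',c'),u')$ on the same side are adjacent if and only if $p=p'$. Vertices $(1,i,u)$ and $(2,j,u')$ are \emph{nonadjacent} if and only if either $i=j$ and $u=u'$, or $i\ne j$ and $uu'\in E(F)$. Since $2s$ cliques cover $V(G)$, we have $\an(G)\le\alpha(G)\le2s$.

Let $H$ have vertex set $\{1,2\}\times\{1,\dots,t\}$, with distinct colors adjacent when their first coordinates agree. Give the vertex $(\sigma,(p,c),u)$ the list $\{(\sigma,c)\}$. A vertex set can then be colored if and only if it has at most one vertex for each pair $(\sigma,i)\in\{1,2\}\times J$ and spans no edge between the two sides. So a partial coloring of weight $2st$ is a choice of vertices $(1,i,u_i)$ and $(2,i,u'_i)$, for $i\in J$, with $u_i=u_i'$ for all $i$ and $u_iu'_j\in E(F)$ for $i\ne j$. Such a choice exists if and only if $F$ has a clique of size $st$.
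\end{proof}

By Propositions~\ref{prop:eth} and~\ref{prop:hard}, ETH rules out an algorithm that takes $H$ as part of the input and runs in time $f(a,k)\,n^{o(ak)}$ for a computable $f$. Taking $s=1$, it also rules out time $f(k)\,n^{o(k)}$ on AT-free graphs.

\end{document}
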